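\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\RR{{\mathbb R}}
\def\GG{{\mathbb G}_m}
\def\PP{{\mathbb P}}
\def\Aff{{\mathbb A}}
\def\cO{{\mathcal O}}
\def\wt{\widetilde}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Star}{Star}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Where proper tropical intersections lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osserman and Payne showed that proper tropical intersections inside a subvariety $Y$ of a torus lift to algebraic intersections in the interior of a facet of multiplicity 1. We extend their theorem to faces of codimension 1 and, for hypersurface sections, to arbitrary multiplicities, and we prove a converse. When $\dim Y\geq 3$, this determines the largest open subset of $\Trop(Y)$ on which lifting holds: for hypersurface sections with no hypothesis on $Y$, and for arbitrary subvarieties when the initial degenerations of $Y$ are smooth. We also classify all $Y$ of dimension at least 3 in which every proper tropical intersection lifts.
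\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be a $d$-dimensional closed subvariety of a torus $T$ over a nonarchimedean field $K$, and let $X_1,\dots,X_r$ be closed subschemes of $Y$, of pure codimensions $j_1,\dots,j_r$. A point $w$ of $\bigcap\Trop(X_i)$ \emph{lifts} if it lies in $\Trop(\bigcap X_i)$. The tropicalizations meet \emph{properly} at $w$ if their intersection has dimension at most $d-\sum j_i$ near $w$. We say that \textbf{lifting holds at} $w\in\Trop(Y)$ if, for every $r$, the point $w$ lifts for all $X_1,\dots,X_r$ whose tropicalizations meet properly there.

Osserman and Payne proved that lifting holds at \emph{simple} points, those in the interior of a facet of multiplicity 1 \cite[Theorem~1.2 and Section~5.2]{OP}, extending a result of Bogart, Jensen, Speyer, Sturmfels, and Thomas on transverse intersections \cite{BJSST}. Osserman and Rabinoff \cite{OR} and He \cite{He} later relaxed the properness hypothesis, still working in the torus or in a facet of multiplicity 1. Away from simple points, there is an intersection product on tropical linear spaces \cite{Shaw,FR}, which Brugall\'e and Shaw compared with the algebraic one for curves in planes \cite{BS}, and Griffin, Levinson, Ramadas, and Silversmith compute limit cycles by intersecting with the lower dimensional cones of $\Trop(Y)$ \cite{GLRS}. Here we ask at which points of $\Trop(Y)$ the conclusion of the Osserman--Payne theorem is true.

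We take $K$ to be algebraically closed and complete, with value group $\RR$, which can be arranged by a field extension that changes no tropicalization. Let $L_w$ be the space of translations that preserve the star of $w$ in $\Trop(Y)$, and define the \textbf{codimension} of $w$ to be
\[
c(w)=d-\dim L_w.
\]
If $w$ is in the relative interior of a face of codimension $c$, for any polyhedral structure, then $c(w)\leq c$. We write $Y_w$ for the initial degeneration of $Y$ at $w$.

\begin{thm}\label{thm:smooth}
Suppose $c(w)\leq 1$ and $Y_w$ is smooth and connected. Then lifting holds at $w$.
\end{thm}

\noindent At a simple point, $c(w)=0$ and $Y_w$ is a torus, so this contains the theorem of Osserman and Payne. When $c(w)=1$, the variety $Y_w$ is the product of a torus with a curve, which may have any genus. Theorem~\ref{thm:transverse} gives a version at faces of any codimension, under a condition on the directions of the $\Trop(X_i)$. By \cite[Appendix~A]{OP}, both results descend to any algebraically closed nonarchimedean field.

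When $Y_w$ is singular or nonreduced we need a finer invariant. The fiber of tropicalization over $w$ is an affinoid space, and we call $w$ \textbf{unibranch} if its Shilov boundary is a single point. In other words, the tropical skeleton of Gubler, Rabinoff, and Werner \cite{GRW} has just one point over $w$. This holds whenever $Y_w$ is integral, but it can also hold on facets of higher multiplicity. A \textbf{hypersurface section} of $Y$ is the zero locus of a nonzero regular function on $Y$.

\begin{thm}\label{thm:sections}
Suppose $c(w)\leq1$ and every point in a neighborhood of $w$ in $\Trop(Y)$ is unibranch. Let $X\subset Y$ be a closed subvariety and let $D_1,\dots,D_r$ be hypersurface sections. If $\Trop(X),\Trop(D_1),\dots,\Trop(D_r)$ meet properly at $w$, then $w$ lifts.
\end{thm}

Isolated examples show that some hypothesis on $w$ is needed; see \cite[Section~6]{OP}. Our next result says that the two hypotheses above are needed on every variety of dimension at least 3.

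\begin{thm}\label{thm:converse}
Suppose that either
\begin{enumerate}
\item $d\geq2$ and $w$ is not unibranch, or
\item $d\geq3$, $c(w)\geq2$, and every point in a neighborhood of $w$ in $\Trop(Y)$ is unibranch.
\end{enumerate}
Then there are a curve $X\subset Y$ and a hypersurface section $D$ such that $w$ is an isolated point of $\Trop(X)\cap\Trop(D)$ and does not lift.
\end{thm}

\noindent Since $Y_w$ is irreducible at a unibranch point, the three theorems combine to give the following characterization.

\begin{cor}\label{cor:main}
Let $d\geq3$ and let $\Omega\subset\Trop(Y)$ be open. The following are equivalent.
\begin{enumerate}
\item Every $w\in\Omega$ is unibranch and has $c(w)\leq1$.
\item At every point of $\Omega$, proper tropical intersections of a subvariety with any number of hypersurface sections lift.
\end{enumerate}
If $Y_w$ is smooth for all $w\in\Omega$, then they are also equivalent to
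\begin{enumerate}
\item[(3)] Lifting holds at every point of $\Omega$.
\end{enumerate}
\end{cor}

When $\Omega$ is all of $\Trop(Y)$, the smoothness hypothesis can be removed.

\begin{thm}\label{thm:global}
Let $d\geq3$. Then lifting holds at every point of $\Trop(Y)$ if and only if $Y=C\times S$, for some splitting of tori $T=T'\times S$ and some curve $C\subset T'$ such that every point of $\Trop(C)$ is unibranch.
\end{thm}

Theorem~\ref{thm:smooth} follows from a relative version of the diagonal projection argument in \cite[Section~3.3]{OP}. To prove Theorem~\ref{thm:sections}, we deform a power of each equation to its norm. For the second part of Theorem~\ref{thm:converse}, we find a function that vanishes on a divisor but is small over an open subset meeting the tropicalization of that divisor. We then use Riemann--Roch to build a curve in the divisor whose rays avoid a level set of a related function. Our results are set-theoretic, and we do not compute multiplicities.

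\begin{rem}
If all initial degenerations of $Y$ are smooth and connected and $d\geq3$, then lifting holds at $w$ if and only if $c(w)\leq1$. This applies to linear spaces, and in particular to $M_{0,n}$ for $n\geq6$. There, lifting holds at a metric tree exactly when all of its vertices are trivalent, except possibly for one of valence four.
\end{rem}

\begin{rem}
Two cases are not settled here. First, we do not know whether Theorem~\ref{thm:converse}(2) holds for every surface $Y$. It holds for the plane in Example~\ref{ex:plane}, and the theorem does apply to $Y\times\GG$. Second, we have no exact local criterion for lifting intersections of arbitrary subvarieties when $Y_w$ is singular. Example~\ref{ex:double} shows that conditions (1) and (3) of Corollary~\ref{cor:main} can then differ, and that (3) is not determined by the initial degenerations.
\end{rem}

\section{Preliminaries}

Let $\nu$ be the valuation and let $k$ be the residue field of $K$, with the trivial valuation. Let $M$ be the character lattice of $T$ and $N$ its dual. A rational subspace $L\subset N_\RR$ determines a subtorus $T_L$, and a homomorphism of tori $\alpha$ induces a linear map $\alpha_*$. Varieties are reduced and irreducible. We write $\Star_wX$ for the star of $w$ in $\Trop(X)$. Since this is the support of a rational fan, $L_w$ is rational. If $X$ is merely finite over a torus, then $\Trop(X)$ and $\Star_wX$ refer to its image. In proofs we translate so that $w=0$, and regard $X_0$ as a subscheme of $T_k$.

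\subsection{Tropicalization}
We use the following standard facts; see \cite{Gubler}, \cite{MS}, and \cite[Section~2]{OP}. The tropicalization of a variety $X$ is a connected balanced polyhedral complex of pure dimension $\dim X$. The points of any dense open subset of $X$, with values in valued extension fields, have dense image in it. The closure of $\alpha(X)$ has tropicalization $\alpha_*\Trop(X)$. For a closed subscheme $X\subset T$, the points of $X_w(k)$ are the reductions of the points of $X(K)$ over $w$, we have $\Trop(X_w)=\Star_wX$, and $(X_w)_v\cong X_{w+\epsilon v}$ for small $\epsilon>0$. A closed subscheme $Z\subset T_k$ has only finitely many initial degenerations $Z_v\subset T_k$.

Let $Z$ be finite over $T_k$. A \emph{valued point} of $Z$ is a point with values in an extension of $k$ carrying a real valuation that is trivial on $k$. The valued points map onto the fan $\Trop(Z)$, and those over a fixed $v$ define a compact subset of the analytification. Hence the valuation of a regular function is bounded below over $v$. It is also bounded above if $v$ is not in the tropicalization of the zero locus.

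\begin{lem}\label{lem:invariant}
Let $Z$ be a closed subvariety of a torus over an algebraically closed valued field, and let $L\subset N_\RR$ be a rational subspace. If the image of $\Trop(Z)$ in $N_\RR/L$ has dimension $\dim Z-\dim L$, then $Z$ is invariant under $T_L$.
\end{lem}

\begin{proof}
The closure of the image of $Z$ in $T/T_L$ has dimension $\dim Z-\dim L$. Its preimage is a variety of dimension $\dim Z$ that contains $Z$.
\end{proof}

\begin{lem}\label{lem:finite}
Let $Z$ be finite over $T_k$, and let $\alpha:T_k\to T'$ be a homomorphism of tori with $\Trop(Z)\cap\ker\alpha_*=\{0\}$. Then $Z\to T'$ is finite.
\end{lem}

\begin{proof}
The morphism is affine, so it suffices to check the valuative criterion of properness. Let $z$ be a point of $Z$ over the fraction field of a discrete valuation ring, with integral image in $T'$. Then $\trop(z)$ lies in $\ker\alpha_*$, so it is zero. Thus $z$ has integral image in $T_k$, and is therefore integral.
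\end{proof}

\begin{lem}\label{lem:residues}
Let $Z\subset T_k$ be a closed subvariety and let $u\in M$. Let $O$ be the set of points of $\Trop(Z)$ near which $\Trop(Z)$ is contained in $u^\perp$. Then there is a finite set $\Lambda\subset k^*$ such that, for each $v\in O$, the valuation of
\[
g=\prod_{\lambda\in\Lambda}(x^u-\lambda)
\]
has a positive lower bound on the valued points of $Z$ over $v$.
\end{lem}

\begin{proof}
For $v\in O$ we have $\Trop(Z_v)\subset u^\perp$, so $x^u$ takes finitely many values on $Z_v$. Let $\Lambda$ consist of all such values, for the finitely many schemes $Z_v$. Some power $g^n$ lies in the initial ideal at $v$. Since $g^n$ is homogeneous of $v$-weight zero, it agrees on $Z$ with a sum of monomials of positive $v$-weight.
\end{proof}

\subsection{Canonical reductions}
Let $U$ be a strictly affinoid space over $K$, with canonical reduction $\wt U$, a reduced affine $k$-scheme of finite type. We use the following facts; see \cite[Sections~6.3.5, 7.1.5, and 7.2.6]{BGR}, \cite[Section~2.4]{Berkovich}, and the summary in \cite[Section~2]{GRW}.
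\begin{enumerate}
\item The map $U(K)\to\wt U(k)$ is surjective. If $U$ has pure dimension $a$, so does $\wt U$.
\item A morphism of affinoids is finite if and only if its reduction is finite.
\item If $|g|\leq1$ on $U$, then the domain $\{|g|=1\}$ has reduction $\{\wt g\neq0\}$.
\item Each generic point of $\wt U$ has a unique preimage in the Berkovich space $U$. These preimages form the Shilov boundary, on which every $|f|$ attains its maximum.
\end{enumerate}

For $X$ finite over $T$, let $U_w(X)$ be the fiber of tropicalization over $w$, and let $\wt X_w$ be its canonical reduction. So $w\in\Trop(Y)$ is unibranch exactly when $\wt Y_w$ is irreducible. For $X\subset T$ there is a finite surjection $\wt X_w\to X_w$, which is an isomorphism if $X_w$ is reduced \cite[Section~3]{BPR}. In particular, $\Trop(\wt X_w)=\Star_wX$. Laurent polynomials are dense in $\cO(U_w(Y))$, so every regular function on $\wt Y_w$ is the reduction of a regular function on $Y$.

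The next lemma is a standard kind of lifting statement for complete intersections; compare \cite[Section~4.2]{OP}. It requires no smoothness.

\begin{lem}\label{lem:ci}
Let $U$ have pure dimension $a$, and let $f_1,\dots,f_r$ be functions with $|f_i|\leq1$ on $U$. Suppose the common zero locus $Z\subset\wt U$ of their reductions has dimension at most $a-r$. Then every $z\in Z(k)$ is the reduction of a common zero of the $f_i$.
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being fact (1). By (3), we may assume that every component of $\wt U$ contains $z$. By Krull's theorem, $\wt f_1$ then vanishes on no component. The zero locus $U_1$ of $f_1$ has reduction finite over $\{\wt f_1=0\}$, so it is empty or of pure dimension $a-1$.

Suppose the image of $\wt U_1$ misses $z$. After shrinking again, $U_1$ is empty and $f_1$ is invertible. Since $|f_1|=1$ on the Shilov boundary, we get $|1/f_1|\leq1$ on $U$. Then $\wt f_1$ is a unit, although it vanishes at $z$. Hence $z$ is the image of a point of $\wt U_1(k)$, and the induction hypothesis applies to $f_2,\dots,f_r$ on $U_1$.
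\end{proof}

\begin{lem}\label{lem:constant}
Suppose every point of $\Trop(Y)$ in a neighborhood of $0$ is unibranch. Let $F$ be a regular function on $\wt Y_0$, and suppose $v\notin\Trop\{F=0\}$. Then $\nu(F)$ is constant on the valued points of $\wt Y_0$ over $v$.
\end{lem}

\begin{proof}
Lift $F$ to a regular function $f$ on $Y$, and let $Y^f\subset T\times\GG$ be the graph of $f$ over $\{f\neq0\}$. By (1), the initial degeneration of $Y^f$ at the origin contains the image of the graph of $F$ over $\{F\neq 0\}$. So if $\nu(F)$ takes the values $a$ and $b$ over $v$, then $(\epsilon v,\epsilon a)$ and $(\epsilon v,\epsilon b)$ lie in $\Trop(Y^f)$ for small $\epsilon>0$. On the other hand, $\Star_0\{f=0\}\subset\Trop\{F=0\}$, so $f$ is invertible on $U_{\epsilon v}(Y)$. Both $|f|$ and $|1/f|$ are maximal at the unique Shilov point of this affinoid. Thus $|f|$ is constant on it, and $a=b$.
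\end{proof}

\section{Intersections over the residue field}

In this section all varieties are over $k$, and we prove two criteria for an intersection to be nonempty. The first adapts the argument of \cite[Section~3.3]{OP} to a variety on which a torus acts without a dense orbit.

\begin{prop}\label{prop:residue}
Let $V$ be a variety finite over a torus $T'$, let $S$ be a torus, and let $Z_1,\dots,Z_r$ be closed subvarieties of $V\times S$, of codimensions $j_i$. Suppose each $Z_i$ either dominates $V$ or maps to a point. If $I=\bigcap\Trop(Z_i)$ has dimension at most $e=\dim(V\times S)-\sum j_i$, then $\bigcap Z_i$ is nonempty.
\end{prop}

\begin{proof}
Put $c=\dim V$ and $n=\dim S$. Choose a general homomorphism $\alpha:T'\times S\to\GG^e$, so that $I\cap\ker\alpha_*=\{0\}$. Let $P=\GG^e\times S^{r-1}$, and define $\delta:V\times S^r\to P$ by
\begin{equation}\label{eq:delta}
\delta(y,s_1,\dots,s_r)=\big(\alpha(y,s_1),\,s_2/s_1,\dots,s_r/s_1\big).
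\end{equation}

First suppose every $Z_i$ dominates $V$. Let $W\subset V\times S^r$ be a component of $Z_1\times_V\dots\times_VZ_r$ that dominates $V$. Looking at the generic fiber gives
\[
\dim W=c+\sum(n-j_i)=\dim P.
\]
A point of $\Trop(W)\cap\ker\delta_*$ has the form $(v,u,\dots,u)$ with $(v,u)\in I\cap\ker\alpha_*$, so it is zero. By Lemma~\ref{lem:finite}, $\delta:W\to P$ is finite, and hence surjective. A preimage of the identity gives a point of $\bigcap Z_i$.

Otherwise $c\geq1$, and we may assume that $Z_i=\{y_i\}\times B_i$ for $1\leq i\leq q$, with $q\geq1$, while the others dominate $V$. Form $W$ as before, but with $V\times B_i$ in place of $Z_i$ for $i\leq q$. Now $\dim W=\dim P+qc$. A point of $\Trop(W)$ of the form $(0,u,\dots,u)$ still has $(0,u)\in I$. Therefore
\[
(\mathrm{pr}_V,\delta):W\to V\times P
\]
is finite, by Lemma~\ref{lem:finite}. It follows that $q=1$ and that this map is surjective. A preimage of $(y_1,1)$ gives a point of $\bigcap Z_i$.
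\end{proof}

The second criterion passes to finite covers.

\begin{prop}\label{prop:norm}
Let $C$ be a point or a smooth curve, finite over a torus $T'$, let $S$ be a torus, and let $\pi:V\to C\times S$ be a finite surjection of varieties. Let $Z\subset V$ be a closed subvariety, and let $F_1,\dots,F_r$ be nonzero regular functions on $V$, with nonempty zero loci $E_i$. Suppose that
\begin{enumerate}
\item for each $v\notin\Trop(E_i)$, the valuation of $F_i$ is constant over $v$, and
\item $I=\Trop(Z)\cap\bigcap\Trop(E_i)$ has dimension at most $e=\dim Z-r$.
\end{enumerate}
Then the $F_i$ have a common zero on $Z$.
\end{prop}

\begin{proof}
Let $B=C\times S$, let $m$ be the degree of $\pi$, and let $G_i$ be the norm of $F_i$. Since $B$ is normal, $G_i$ is regular on $B$, and $\cO(B)[F_i]$ is the quotient of a polynomial ring by the minimal polynomial of $F_i$. The variety $V$ surjects onto the spectrum of this ring. So at a geometric point $b$ of $B$, the roots of the characteristic polynomial of $F_i$ are exactly the values of $F_i$ on $\pi^{-1}(b)$.

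This has two consequences. First, the zero locus of $G_i$ is $\pi(E_i)$. Every subvariety of $B$ dominates $C$ or maps to a point, so Proposition~\ref{prop:residue} applies to $\pi(Z)$ and components of the $\pi(E_i)$. It gives a point $z_0\in Z$ at which all the $G_i$ vanish.

Second, by (1), the function $h_i=F_i^m/G_i$ has valuation zero at each valued point $y$ with $\trop(y)\notin\Trop(E_i)$. Consider the closure of the image of the graph of $h_i$ in $T'\times S\times\GG$. The last coordinate vanishes on the part of its tropicalization over the complement of $\Trop(E_i)$. By Lemma~\ref{lem:residues}, there is a finite set $\Lambda\subset k^*$ that contains the residue of $h_i(y)$ for all $i$ and all such $y$.

Let $A\subset\Aff^1$ be the open set of $s$ such that $s\lambda+1-s\neq0$ for all $\lambda\in\Lambda$. It contains $0$ and $1$. Choose $\alpha:T'\times S\to\GG^e$ with $I\cap\ker\alpha_*=\{0\}$, and define $W\subset Z\times A$ by
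\[
\alpha(z)=\alpha(z_0),\qquad sF_i(z)^m+(1-s)G_i(z)=0\quad(1\leq i\leq r).
\]
These are $\dim Z$ equations, and $(z_0,0)$ is a solution, so $\dim W\geq1$.

We claim that $W\to A$ is proper. Let $(z,s)$ be a point of $W$ over the fraction field of a discrete valuation ring, with $s$ an integral point of $A$. Then $v=\trop(z)$ lies in $\Trop(Z)\cap\ker\alpha_*$. If $v\neq0$, then $v\notin\Trop(E_i)$ for some $i$, and reducing the equation $sh_i(z)+1-s=0$ contradicts the definition of $A$. So $v=0$ and $z$ is integral, which proves the claim. Being affine, $W\to A$ is finite, and hence surjective. Any point over $s=1$ is a common zero of the $F_i$.
\end{proof}

\section{Lifting theorems}

\subsection{Smooth initial degenerations}
When $c(w)\leq1$, the condition on stars in the following result is automatic, so Theorem~\ref{thm:smooth} is a special case.

\begin{thm}\label{thm:transverse}
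Suppose $Y_w$ is smooth and connected, and $\Trop(X_1),\dots,\Trop(X_r)$ meet properly at $w$. If the image of each $\Star_wX_i$ in $N_\RR/L_w$ has dimension $0$ or $c(w)$, then $w$ lifts.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:invariant}, $Y_w=V\times T_{L_w}$ with $\dim V=c(w)$. By hypothesis, each $(X_i)_w$ has a component that dominates $V$ or maps to a point. So $\bigcap(X_i)_w$ is nonempty, by Proposition~\ref{prop:residue}. Its tropicalization is contained in $\bigcap\Star_wX_i$, so its dimension is at most $d-\sum j_i$. Thus the initial degenerations at $(w,\dots,w)$ of $X_1\times\dots\times X_r$ and of the diagonal of $Y^r$ have nonempty proper intersection in the smooth variety $(Y_w)^r$. By \cite[Theorem~1.4]{OP}, a point where two initial degenerations meet properly, and where the ambient initial degeneration is smooth, lies in the initial degeneration of the intersection. Hence $w$ lifts.
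\end{proof}

\subsection{Hypersurface sections}

\begin{proof}[Proof of Theorem~\ref{thm:sections}]
Take $w=0$. Scale an equation $f_i$ of $D_i$ so that its supremum on $U_0(Y)$ is 1, and let $F_i\neq0$ be its reduction. By Lemma~\ref{lem:ci}, the zero locus of $F_i$ maps onto $(D_i)_0$. So it is nonempty, with tropicalization $\Star_0D_i$.

Since $\wt Y_0$ is irreducible, so is $Y_0$. By Lemma~\ref{lem:invariant}, the normalization of $(Y_0)_{\mathrm{red}}$ is $C\times S$, with $C$ a point or a smooth curve and $S$ a torus. The normalization $V$ of $\wt Y_0$ is finite and surjective over $C\times S$. Choose a subvariety $Z\subset V$ that maps onto a component of the image of the finite map $\wt X_0\to\wt Y_0$. Then $\dim Z=\dim X$ and $\Trop(Z)\subset\Star_0X$. The hypotheses of Proposition~\ref{prop:norm} follow from Lemma~\ref{lem:constant} and the properness of the tropical intersection.

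Therefore the $F_i$ have a common zero on $\wt X_0$. Their common zero locus there has tropicalization contained in $\Star_0X\cap\bigcap\Star_0D_i$, so its dimension is at most $\dim X-r$. By Lemma~\ref{lem:ci}, the $f_i$ have a common zero in $U_0(X)$.
\end{proof}

\subsection{Products of a curve and a torus}
If the torus acts on $Y$ itself, then the singularities of $Y_w$ do not matter, even for arbitrary subvarieties. For a curve $C\subset T'$ and a torus $S$, the canonical reduction of $C\times S$ at $(v,u)$ is $\wt C_v\times S_k$. So $(v,u)$ is unibranch if and only if $v$ is.

\begin{prop}\label{prop:product}
Let $Y=C\times S$ as above. Then lifting holds at every unibranch point of $\Trop(Y)$.
\end{prop}

\begin{proof}
Let the point be $0$, and suppose the $\Trop(X_i)$ meet properly there. We may assume the $X_i$ are varieties. Replace $C$ by its normalization, and each $X_i$ by a variety mapping finitely onto it. This does not change the Shilov boundary of $U=U_0(C)$, so $\wt U$ is still irreducible. Put $n=\dim S$, $e=n+1-\sum j_i$, and $I=\bigcap\Star_0X_i$, and choose $\alpha$, $P$, and $\delta$ as in \eqref{eq:delta}, now over $K$. For $J\subset\{1,\dots,r\}$, let $W_J\subset C\times S^J$ be the fiber product over $C$ of the $X_i$ with $i\in J$, and let $W$ be the fiber product of all of them. Since $C$ is smooth, every component of $W_J$ has dimension at least $1+\sum_{i\in J}(n-j_i)$.

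We first show that $U_0(W)$ is nonempty. Let $J$ be the set of $i$ such that some component of the reduction of $U_0(X_i)$ dominates $\wt U$. For $i\in J$, the image of $U_0(X_i)$ contains the Shilov point of $U$. Hence $U_0(W_J)$ is nonempty. Suppose there are $q\geq1$ indices outside $J$. For each of them, $\Star_0X_i$ projects to zero in $\Trop(T')$. Every component of
\[
W'=W_J\times\prod_{i\notin J}X_i
\]
has dimension at least $\dim P+q$. Map $W'$ to $C\times P$ by $(y,\delta(y,s_1,\dots,s_r))$, where $y$ is the $C$-coordinate of $W_J$ and $s_i$ is the $S$-coordinate of $X_i$. As in the proof of Proposition~\ref{prop:residue}, no nonzero vector of $\Star_0W'$ maps to zero. By Lemma~\ref{lem:finite}, the map $U_0(W')\to U_0(C\times P)$ has finite reduction, so it is finite. Its target is irreducible, because its reduction is, and has dimension $\dim P+1$. So $q=1$ and the map is surjective. In particular $U_0(W_J)$ surjects onto $U$. Since $U_0(X_i)$ is nonempty for the one remaining index, $U_0(W)$ is nonempty.

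Now let $W''$ be a component of $W$ with $U_0(W'')$ nonempty. By Lemma~\ref{lem:finite}, $\delta$ induces a finite map $\wt{W''}_0\to P_k$. As $\dim W''\geq\dim P$, the dimensions agree and the fiber over the identity is finite and nonempty. By Lemma~\ref{lem:ci}, some point of $U_0(W'')$ satisfies $\delta=1$. It gives a point of $\bigcap X_i$ over $0$.
\end{proof}

\section{Failure of lifting}

We now prove Theorem~\ref{thm:converse}, with $w=0$. Subvarieties of $\wt Y_0$ need not come from subvarieties of $Y$, so we take care to construct complete intersections.

\begin{lem}\label{lem:pair}
Let $Z$ and $Z'$ be disjoint nonempty closed subsets of $\wt Y_0$, of dimensions $1$ and $d-1$, cut out by $d-1$ functions and by one function, respectively. If $\Trop(Z)\cap\Trop(Z')=\{0\}$, then the conclusion of Theorem~\ref{thm:converse} holds.
\end{lem}

\begin{proof}
Lift the equations to $Y$, obtaining a subscheme $X^+$ and a hypersurface section $D$. By Lemma~\ref{lem:ci}, their $K$-points over $0$ reduce onto $Z(k)$ and $Z'(k)$. So they have no common point over $0$, and their stars are $\Trop(Z)$ and $\Trop(Z')$. Take $X$ to be a component of $X^+$ whose tropicalization contains $0$. It has dimension at least 1 by Krull's theorem, and at most 1 because its star is contained in $\Trop(Z)$.
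\end{proof}

\subsection{Points that are not unibranch}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(1)]
Let $V_1$ and $V_2$ be distinct components of $\wt Y_0$. Choose a nonzero regular function $h_i$ on $\wt Y_0$ that vanishes on every component other than $V_i$, so $h_1h_2=0$. Let $E=V_2\cap\{h_2=0\}$.

For a general homomorphism $\alpha:T_k\to\GG^{d-2}$, the fan $\Trop(E)\cap\ker\alpha_*$ has dimension at most 1. A general $u\in M$ vanishes on none of its rays, and $(\alpha,x^u):V_1\to\GG^{d-1}$ is dominant. Then $(\alpha,x^{nu}h_1):V_1\to\GG^{d-2}\times\Aff^1$ is dominant for all but at most one $n$. Take $n$ so large that $x^{nu}h_1$ has positive valuation over each of those rays on which $u$ is positive. For general $(t,\mu)$, with $\mu\neq0$, the set
\[
Z=\{\alpha=t,\ x^{nu}h_1=\mu\}\subset\wt Y_0
\]
is a nonempty curve in $V_1$. By construction, $u$ is negative on every ray of $\Trop(Z)$ that lies in $\Trop(E)$.

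Choose a general $u'\in M$ whose direction is close to that of $-u$. Then $u'$ is nonzero on all rays of $\Trop(Z)$ and positive on those in $\Trop(E)$, and $x^{u'}$ is nonconstant on $V_2$. Let $v$ span a ray of $\Trop(Z)$. On the valued points of $V_2$ over $v$, the function $\nu(h_2)$ is bounded below, and it is bounded above if $\<u',v\><0$. So for large $n'$, the function $\varphi=x^{n'u'}h_2$ is nonconstant on $V_2$ and has nonzero valuation at all such points, for all rays. For general $\mu'\neq0$, the set $Z'=\{\varphi=\mu'\}$ is a nonempty divisor in $V_2$ whose tropicalization contains no ray of $\Trop(Z)$. It is disjoint from $Z$ because $h_1h_2=0$, and Lemma~\ref{lem:pair} applies.
\end{proof}

\subsection{Points of codimension at least two}
Assume the hypotheses of Theorem~\ref{thm:converse}(2), and let $V=(Y_0)_{\mathrm{red}}\subset T_k$. Every initial degeneration $V_v$ is irreducible, since it is homeomorphic to $Y_{\epsilon v}$ for small $\epsilon$. The map $\wt Y_0\to V$ is finite and surjective. So Lemma~\ref{lem:constant} holds for functions on $V$, and it is enough to construct the sets $Z$ and $Z'$ of Lemma~\ref{lem:pair} inside $V$.

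Fix a fan structure on $\Trop(V)$, and let $H$ be the span of a maximal cone. Since $c(0)>0$, Lemma~\ref{lem:invariant} shows that $\Trop(V)\not\subset H$. Choose $u\in M\cap H^\perp$ that vanishes on no maximal cone outside $H$. Then $x^u$ is nonconstant on $V$. Let $O$, $\Lambda$, and $g$ be as in Lemma~\ref{lem:residues}, for $V$ and $u$. The set $O$ is nonempty, open in $\Trop(V)$, and stable under positive scaling, and it does not contain $0$. For $v\in O$ we have $\Trop(V_v)\subset H$, and hence $\Trop(V_v)=H$, by Lemma~\ref{lem:invariant}. So $O$ is also an open subset of $H$.

The function $g$ has positive valuation over $O$. The key point is that it also has zeros there.

\begin{lem}\label{lem:key}
The tropicalization of $V\cap\{g=0\}$ meets $O$.
\end{lem}

\begin{proof}
Suppose not. Let $V^g\subset T_k\times\GG$ be the graph of $g$ over $V\cap\{g\neq0\}$. By Lemma~\ref{lem:constant}, the part of $\Trop(V^g)$ over $O$ is the graph of a positive function. This part projects injectively to $H$, so a codimension 1 cone that meets it lies in at most two maximal cones. Balancing forces exactly two, with the same span. Therefore, on a connected component $O_1$ of $O$, the valuation of $g$ is given by a rational linear form $\ell$ on $H$.

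We claim that $\ell$ vanishes on the boundary of $O_1$. Suppose $v$ is a boundary point with $a=\ell(v)>0$. Since $v\notin O$, the function $x^u$ is nonconstant on the irreducible scheme $V_v$. So $V_v\cap\{g=0\}$ has dimension less than $d$. Since $\<u,v\>=0$ and $a>0$, the initial degeneration of $V^g$ at $(v,a)$ projects into $V_v\cap\{g=0\}$. Hence the projection of $\Star_{(v,a)}V^g$ to $N_\RR$ has dimension less than $d$. This is impossible, because $\Trop(V^g)$ contains the graph of $\ell$ over $O_1$. The claim follows. So $O_1$ is open and closed in the half-space $\{\ell>0\}$ of $H$, and hence equal to it.

Let $L=\ker\ell$, which has dimension $d-1$. Let $y$ be a point of $V$ over an algebraically closed valued extension $k'$, with $\trop(y)\in O_1$. Let $Q$ be a component through $y$ of the divisor $\{x^u=x^u(y)\}$ in $V_{k'}$. On $Q$ the function $g$ is constant, of some valuation $a>0$. Thus
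\[
\Trop(Q)\cap O_1=\Trop(Q)\cap\{v\in H\mid\ell(v)=a\}.
\]
This set is nonempty, open, and closed in $\Trop(Q)$, so it is all of $\Trop(Q)$. By Lemma~\ref{lem:invariant}, $Q=yT_L$. The closed subset $\{y\mid yT_L\subset V\}$ of $V$ therefore has a tropicalization that contains $O_1$, so it has dimension $d$ and equals $V$. Then $\Trop(V)$ is invariant under $L$, contradicting $c(0)\geq2$.
\end{proof}

The next lemma is the only place where we use $d\geq3$.

\begin{lem}\label{lem:curve}
There are $\lambda\in\Lambda$, $m\in M$, and a nonempty curve $Z\subset V\cap\{x^u=\lambda\}$, cut out in $V$ by $d-1$ equations, such that every nonzero $v\in\Trop(Z)$ satisfies $v\in O$ or $\<m,v\>>0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:key}, there are $\lambda\in\Lambda$ and a rational point $v_0\in O$ in the tropicalization of $V\cap\{x^u=\lambda\}$. Choose $\alpha:T_k\to\GG^{d-3}$ general among the homomorphisms with $\alpha_*v_0=0$. Then $\ker\alpha_*$ meets this tropicalization in dimension at most 2, so
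\[
E=V\cap\{x^u=\lambda,\ \alpha=1\}
\]
has pure dimension 2. Proper tropical intersections in a torus lift \cite[Theorem~1.1]{OP}, so $v_0\in\Trop(E_1)$ for some component $E_1$ of $E$, which we give its reduced structure.

Choose $m\in M\cap v_0^\perp$ that vanishes on no two-dimensional cone of $\Trop(E_1)$, and put $t=x^m$. Let $C$ be the generic fiber of $t:E_1\to\GG$, an affine curve over $k(t)$. The same lifting theorem, over the trivially valued algebraic closure of $k(t)$, gives $v_0\in\Trop(C)$. So $C$ has a place at infinity $p_0$ whose tropicalization is a positive multiple of $v_0$.

Let $\Sigma$ be a complete rational fan with a ray through $v_0$, so fine that each cone containing $v_0$ meets $\Trop(V)$ only in $O\cup\{0\}$. Let $T_\Sigma$ be its toric variety, and let $\overline E$ be the normalization of the closure of the graph of $t|_{E_1}$ in $T_\Sigma\times\PP^1$. The normalization of $E_1$ is an affine open subset of $\overline E$, so its complement is a union of curves, which we call boundary curves. Those that dominate $\PP^1$ correspond to the places at infinity of $C$. Let $B_0$ correspond to $p_0$. It maps into the invariant divisor of $T_\Sigma$ associated to $v_0$.

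Let $J\subset\cO(E_1)$ be the nonzero ideal of restrictions of Laurent polynomials that vanish on all other components of $E$. The ideal $J\cO(C)$ contains a nonzero ideal of the normalization of $C$. By Riemann--Roch, it therefore contains an element $\psi$ with a pole at $p_0$ and a zero at every other place at infinity. Multiply $\psi$ by a suitable nonzero polynomial in $t$, and then by a large negative power of $t$. In this way we arrange that $\psi\in J$, and that $\psi$ vanishes along every boundary curve except $B_0$ and possibly those over $t=0$.

Extend $\psi$ to a Laurent polynomial that vanishes on the other components of $E$. For general $\mu\in k^*$, the set $Z=E\cap\{\psi=\mu\}$ is a nonempty curve in $E_1$, cut out in $V$ by $d-1$ equations. Let $z$ be a valued point of $Z$ with $v=\trop(z)\neq0$, and lift it to $\overline E$. It specializes to a point $p$ on a boundary curve. Suppose $p$ lies neither on $B_0$ nor over $t=0$. Then $\psi$ is regular at $p$, by normality, and vanishes there, contradicting $\psi(z)=\mu$. If $p$ lies over $t=0$, then $\<m,v\>>0$. If $p\in B_0$, then $v$ lies in a cone of $\Sigma$ that contains $v_0$, so $v\in O$.
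\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(2)]
Let $Z$ and $m$ be as in Lemma~\ref{lem:curve}, and put $\varphi=x^mg^n$. Let $v$ span a ray of $\Trop(Z)$. Since $x^u$ is constant on $Z$, we have $\<u,v\>=0$, so $\nu(g)\geq0$ on all valued points of $V$ over $v$. If $\<m,v\>>0$, then $\nu(\varphi)>0$ on these points. Otherwise $v\in O$, and the same holds for large $n$, by Lemma~\ref{lem:residues}. Fix $n\geq1$ that works for all rays.

The function $\varphi$ vanishes on $Z$ but not on $V$. So for general $\mu'\in k^*$, the set $Z'=V\cap\{\varphi=\mu'\}$ is a nonempty divisor, disjoint from $Z$. Its tropicalization contains no ray of $\Trop(Z)$, because $\nu(\varphi)=0$ on $Z'$. Now apply Lemma~\ref{lem:pair} to the preimages of $Z$ and $Z'$ in $\wt Y_0$.
\end{proof}

\subsection{Varieties in which lifting always holds}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
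One implication is Proposition~\ref{prop:product}. Conversely, suppose lifting holds everywhere. By Theorem~\ref{thm:converse}, every $w$ is unibranch and has $c(w)\leq1$. By Lemma~\ref{lem:invariant}, it remains to show that $\Trop(Y)$ is invariant under a rational subspace of dimension $d-1$.

Let $A$ be the closed set of points with $c(w)=1$. Near such a point, $\Trop(Y)$ is a union of half-spaces bounded by $w+L_w$, and $A$ coincides with $w+L_w$. So $A$ is a finite disjoint union of affine spaces of dimension $d-1$. Each connected component $\Gamma$ of $\Trop(Y)\smallsetminus A$ is open in a rational affine space $H$ of dimension $d$. If $A$ is empty, then $\Trop(Y)=H$ and we are done.

Otherwise, each boundary point of $\Gamma$ lies on a component of $A$ that is contained in $H$. These components are disjoint hyperplanes in $H$, hence parallel, and $\Gamma$ is a connected component of their complement. So $L_w$ is the same for all boundary points $w$ of $\Gamma$, and it preserves the closure of $\Gamma$. These closures cover the connected set $\Trop(Y)$ and meet only along $A$. Therefore $L_w$ is independent of $w\in A$ and preserves $\Trop(Y)$.
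\end{proof}

\section{Examples}

In both examples we assume that $k$ does not have characteristic 2. The first shows the mechanism of Theorem~\ref{thm:converse}(2) in a surface. For a systematic study of curves in planes, see \cite{BS}.

\begin{ex}\label{ex:plane}
Let $Y\subset\GG^3$ be the plane $1+x+y+z=0$. Let $X$ be the line $x=-1$ in $Y$, so $\Trop(X)=\RR\cdot(0,1,1)$. The function $\varphi=(1+x)^2/y$ vanishes on $X$ and has positive valuation over both of its rays. The conic $D=\{\varphi=1\}$ is parametrized by
\[
\big(x,\ (1+x)^2,\ -(1+x)(2+x)\big),
\]
so its rays are spanned by $(1,0,0)$, $(0,2,1)$, $(0,0,1)$, and $(-1,-2,-2)$. The tropicalizations meet only at the origin, and $X\cap D$ is empty. By Theorem~\ref{thm:smooth}, the origin is the only point of $\Trop(Y)$ where lifting fails. In particular, lifting holds along the four rays of the tropical plane, where no point is simple.
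\end{ex}

The second example shows that Theorem~\ref{thm:sections} applies to facets of higher multiplicity, and that it does not extend to arbitrary subvarieties.

\begin{ex}\label{ex:double}
Let $a\in K^*$ have positive valuation, and let $Y\subset\GG^3$ be given by
\[
(z-1)^2=a^2f,\qquad f=1+(x-x^{-1})(y-y^{-1}).
\]
Near the origin, $\Trop(Y)$ is the plane $w_3=0$ with multiplicity 2, and $U_w(Y)$ is the double cover $s^2=f$ of an affinoid torus. The vertices of the Newton polygon of $f$ are $(\pm1,\pm1)$, so no initial form of $f$ is a square. Hence all points near the origin are unibranch, and Theorem~\ref{thm:sections} applies to them. However, the curves
\[
X=\{y=1,\ z=1+a\}\qquad\text{and}\qquad X'=\{x=1,\ z=1-a\}
\]
in $Y$ are disjoint, and their tropicalizations are two lines that cross at the origin. So lifting does not hold there.

The surface $Y'$ given by $(z-1)^2=a^2x$ has the same initial degenerations as $Y$ near the origin. It is the product of a curve and a torus, and the points near the origin are again unibranch, so lifting holds at these points, by Proposition~\ref{prop:product}. Multiplying $Y$, $Y'$, and $X'$ by a torus, and $X$ by its identity element, gives such examples in every dimension $d\geq2$.
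\end{ex}

\end{document}
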